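\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=470pt,textheight=660pt]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\dr}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\newtheorem*{asmp*}{Assumptions}

\title{Bounded pressure and Lipschitz value function\\ in density-constrained Mean Field Games with general Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
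\maketitle

\begin{abstract}
We study first order variational Mean Field Games in which the density of the agents may not exceed $1$. The constraint is enforced by a pressure, a priori a measure, which was known to be bounded only for the quadratic Hamiltonian. We prove that it is bounded for every convex Hamiltonian $H(x,\xi)$ which, for large $\xi$, is elliptic with growth $|\xi|^q$, $1<q<\infty$, and Lipschitz in $x$. No curvature condition is needed, and $H$ may be degenerate or non-smooth for small $\xi$. We also prove that the speed of the agents is bounded, and that the value function and the final pressure are Lipschitz, up to the boundary and to the initial and final times. This is new even in the quadratic case, and it is sharp: smooth data can produce a discontinuous pressure and a value function which is not $C^1$.
\end{abstract}

\section{Introduction}

Mean Field Games (MFG), introduced in \cite{LL,HMC}, describe Nash equilibria among a continuum of agents. This paper is about the regularity of equilibria in the model with hard congestion of Cardaliaguet, M\'esz\'aros and Santambrogio \cite{CMS}. An agent following a curve $\omega$ in a domain $\Omega$ pays $\int_0^1L(\omega,\dot\omega)\,dt+\Psi(\omega(1))$, and the density $\rho$ of the population must stay below $1$. The constraint creates a running price $p$ and a final price $P_1$. With $H$ the Hamiltonian associated with $L$, an equilibrium solves
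\begin{equation}\label{MFG}
\begin{cases}
\dr_t\rho+\nabla\cdot(\rho v)=0,\qquad v\in-\dr_\xi H(x,\nabla\phi)\ \text{ on }\{\rho>0\},\\
-\dr_t\phi+H(x,\nabla\phi)\le p,\qquad\text{with equality on }\{\rho>0\},\\
0\le\rho\le1,\qquad p\ge0,\qquad p(1-\rho)=0,\\
\rho_0=\bar\rho_0,\qquad\phi(1,\cdot)=\Psi+P_1,\qquad P_1\ge0,\qquad P_1(1-\rho_1)=0.
\end{cases}
\end{equation}
Convex duality only gives a measure $p$ and a $BV$ function $\phi$. This is not enough to define the price paid along a single curve.

Two regularity results are available. In \cite{CMS}, on the torus and under uniform convexity and $C^{1,1}$ assumptions, $p$ is shown to be in $L^2_{t,loc}BV_x$. The agents are then optimal among the curves along which the maximal function of $p$ is integrable, as in the work of Ambrosio and Figalli \cite{AF} on incompressible fluids. Lavenant and Santambrogio \cite{LS} proved that $p$ is bounded and belongs to $L^\infty_tH^1_x$ when $H=\frac12|\xi|^2-V(x)$ on a convex domain, with $V\in W^{1,s}$, $s>d$. They deduced that $\phi$ is locally H\"older continuous, with $\dr_t\phi\in L^{1+\eps}_{loc}$ and $\nabla\phi\in L^{2+\eps}_{loc}$. They left other Hamiltonians open, and identified two obstacles: for a Riemannian metric their computation needs a sign on the Ricci curvature, and for $H=|\xi|^q/q$ it leads to a degenerate equation.

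We remove both obstacles (see Theorem \ref{main} for the precise statement). For a general Hamiltonian with growth $|\xi|^q$ and Lipschitz data, we show that
\[
\phi\in W^{1,\infty}((0,1)\times\Omega),\qquad p\in L^\infty((0,1)\times\Omega),\qquad P_1\in W^{1,\infty}(\Omega),\qquad v\in L^\infty(\rho),
\]
for every initial density $\bar\rho_0\le1$. If $H$ is non-degenerate we also get $p\in L^\infty_tH^1_x$. The model case is
\[
H(x,\xi)=\tfrac1q\,\big(G(x)\xi\cdot\xi\big)^{q/2}+b(x)\cdot\xi-V(x),
\]
where the positive definite matrix $G$, the drift $b$ and the potential $V$ are merely Lipschitz. To our knowledge, the bounds on $\phi$, $v$ and $\nabla P_1$ were not known even for the Hamiltonian of \cite{LS}.

Lipschitz bounds are known for MFG with a soft local coupling. They go back to Lions \cite{Lions}, who reads the system as an elliptic equation for $\phi$ in space and time; see \cite{Mu1,Po}, and \cite{Mu2} for optimal results in dimension one. These proofs use the Bernstein method and structure conditions on the coupling, which a hard constraint does not satisfy. We keep the elliptic point of view, but our main tool is a De Giorgi iteration \cite{DG} on the \emph{mass of the fast agents}. It relies on the inequality for the pressure found in \cite{LS}, together with the positive term which is discarded there. The use of a combination of pressure and squared speed as a subsolution has a classical counterpart in fluid mechanics \cite{GW}, and our estimate on $\nabla\dr_t\phi$ is of the type found in \cite{PS,GM}.

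Our assumptions have some limits. The Hamiltonian does not depend on time, and there is no soft coupling on top of the constraint. The data are Lipschitz, so the results of \cite{LS} for Sobolev data are not special cases of ours. As in \cite{LS}, we construct one regular solution of the dual problem and do not discuss its uniqueness.

The rest of this section contains a heuristic account of the proof and the consequences for the game. Section 2 states the main theorem and introduces a regularized problem. Section 3 contains the estimates, and Section 4 the passage to the limit.

\subsection{Heuristic derivation of the estimates}

The computations in this subsection are formal. Assume $H>0$ and set
\[
e=\dr_t\phi,\qquad h=H(x,\nabla\phi),\qquad w=D_\xi H(x,\nabla\phi),\qquad A=D^2_{\xi\xi}H(x,\nabla\phi).
\]
The agents move with velocity $-w$, and $p=h-e$ on $\{\rho>0\}$. On $\{p>0\}$ we have $\nabla\cdot w=0$. Differentiating this in time, and along $w$, gives
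\[
\nabla\cdot(A\nabla e)=0,\qquad\nabla\cdot(A\nabla h+\Gamma)=\tr\big((\nabla w)^2\big),
\]
where $\Gamma$ comes from the dependence of $H$ on $x$. In the quadratic case, the difference of these equations yields the inequality $\Delta(p+V)\ge0$ of \cite{LS}. In general $A$ and $\Gamma$ depend on the velocity, which is itself driven by $\nabla p$. So pressure and velocity have to be estimated together. This takes three steps.

First, $e$ obeys a maximum principle in $\{p>0\}$ and equals $h>0$ on the free boundary. Hence $e\ge0$, that is $p\le h$. It is therefore enough to bound $h$ on $\{\rho>0\}$.

Second, the term $\tr((\nabla w)^2)$ controls $|\nabla h|^2$, so we can afford a slightly concave function of $h$. For small $\kappa$,
\[
g_k=\big(p-\kappa(k-h)_+^2\big)_+
\]
is a subsolution, up to lower order terms. It coincides with $p$ for the fast agents, those with $h>k$. If $a$ is the measure of $\{g_k>0\}$, we get $\int|\nabla g_k|^2\le Ca$. By the Sobolev inequality, $\int g_k$ is bounded by a power of $a$ larger than $1$. In words, a small group of fast agents feels a small pressure.

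Third, only the pressure can change the energy $h$ of an agent. For a cut-off $G$ at level $k$,
\[
\dr_t\big(\rho G(h)\big)-\nabla\cdot\big(\rho G(e)w\big)=\rho\,\big(G'(h)-G'(e)\big)\,w\cdot\nabla e ,
\]
and the right-hand side vanishes where $p=0$. By the second step, the mass of the fast agents is constant in time, up to a superlinear error. But $\phi$ is bounded and decreases quickly along a fast trajectory, so nobody is fast for long. The mass itself is thus bounded by the error. Iterating on $k$ shows that it vanishes above some level.

\subsection{Consequences for the value function and the Lagrangian point of view}

Fix a ball $B$ with closure in $\Omega$. For $0<\sigma<1$ and a function $f$ on $\Omega$, set
\begin{equation}\label{average}
f_\sigma(x)=\frac1{|B|}\int_Bf\big((1-\sigma)x+\sigma y\big)\,dy,\qquad x\in\overline\Omega .
\end{equation}
On the torus, $f_\sigma(x)$ is the usual average on the ball of radius $\sigma$. Following \cite{AF,CMS}, we represent the pressure by $\hat p(t,\cdot)=\limsup_{\sigma\to0}p(t,\cdot)_\sigma$. The restriction on the competitors in \cite{CMS} then disappears.

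\begin{prop}\label{nash}
Let $(\phi,p,P_1)$ be given by Theorem \ref{main}, and let $(\rho,v)$ be any solution of the primal problem. There is a probability measure $Q$ on curves, whose time marginals are the $\rho_t$, such that $Q$-a.e.\ curve $\gamma$ is Lipschitz, with a uniform constant, and minimizes
\[
\omega\mapsto\int_0^1\big(L(\omega,\dot\omega)+\hat p(t,\omega)\big)\,dt+(\Psi+P_1)(\omega(1))
\]
among all absolutely continuous curves in $\overline\Omega$ with $\omega(0)=\gamma(0)$. The minimum is $\phi(0,\gamma(0))$.
\end{prop}

The proof is at the end of Section 4. The next example shows that the space-time regularity of $\phi$ and $p$ cannot be improved.

\begin{prop}
Let $|B_r|=1$, $\Omega=B_{2r}$, $H=\frac12|\xi|^2-\frac12|x|^2$ and $\Psi=0$. There is an initial density for which no solution of the dual problem has $p$ continuous, or $\phi$ of class $C^1$, in $(0,1)\times\Omega$.
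\end{prop}

\begin{proof}
Let $\lambda(t)=\cosh((\frac12-t)_+)$. Consider the flow made of the curves $t\mapsto\lambda(t)y$, with $y$ uniformly distributed in $B_r$. Its density is $\lambda^{-d}\1_{B_{\lambda r}}$. Let $p^*=\frac12(r^2-|x|^2)_+\1_{t>1/2}$. The potential $\frac12|x|^2+p^*$ is convex in $x$, and our curves satisfy the corresponding Euler--Lagrange equation with zero final velocity. So they minimize the individual cost including $p^*$. Since $p^*(1-\rho)=0$, the flow is optimal.

By \eqref{gap} below, any dual solution has $p=0$ for $t<\frac12$. For $t>\frac12$ it has $\nabla\phi=0$ on $B_r$, hence $\nabla p=-x$ there. So $p$ is discontinuous at $t=\frac12$. As $p=-\dr_t\phi+H(x,\nabla\phi)$ on $(0,1)\times B_r$, the function $\phi$ is not $C^1$.
\end{proof}

\section{Notations and the variational problems}

Integrals are taken with respect to the Lebesgue measure: $\int$ is over $\Omega$ and $\iint$ is over space and time. The symbol $\nabla$ refers to $x$ only, and $\mathbf n$ is the outward normal. On the torus, everything concerning $\dr\Omega$ should be ignored.

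\subsection{Primal and dual problem}

\begin{asmp*}~
\begin{itemize}
\item[(A1)] $\Omega$ is a smooth bounded convex open subset of $\R^d$, or a flat torus, and $|\Omega|>1$.
\item[(A2)] $H:\overline\Omega\times\R^d\to\R$ is continuous and convex in $\xi$. There are $q>1$ and $\Lambda,R_0\ge1$ such that, in the region $|\xi|\ge R_0$, the functions $H$ and $D_\xi H$ are locally Lipschitz and satisfy a.e.
\begin{equation}\label{structure}
\Lambda^{-1}|\xi|^{q-2}\Id\le D^2_{\xi\xi}H\le\Lambda|\xi|^{q-2}\Id,\qquad|D_xH|+|\xi|\,|D^2_{x\xi}H|\le\Lambda|\xi|^q.
\end{equation}
\item[(A3)] $\Psi$ is Lipschitz.
\item[(A4)] $\bar\rho_0$ is a probability density with $\bar\rho_0\le1$.
\end{itemize}
\end{asmp*}

The running cost is included in $H$. We say that $H$ is \emph{non-degenerate} if the requirements of (A2) hold for all $\xi$, with $1+|\xi|$ in place of $|\xi|$ in \eqref{structure}. The Lagrangian is $L(x,v)=\sup_\xi(-v\cdot\xi-H(x,\xi))$. It is continuous and grows like $|v|^{q/(q-1)}$.

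A pair $(\rho,v)$ is admissible if $0\le\rho\le1$, $\rho v\in L^1$, and $\dr_t\rho+\nabla\cdot(\rho v)=0$ with no flux through $\dr\Omega$ and $\rho_0=\bar\rho_0$. We use the weakly continuous representative $t\mapsto\rho_t$. The \emph{primal problem} is to minimize
\[
\A(\rho,v)=\iint\rho\,L(x,v)+\int\Psi\rho_1 .
\]
A triple $(\phi,p,P_1)$ is admissible if $\phi$ is Lipschitz on $[0,1]\times\overline\Omega$, the functions $p,P_1\ge0$ are integrable, $-\dr_t\phi+H(x,\nabla\phi)\le p$ a.e., and $\phi(1,\cdot)\le\Psi+P_1$. The \emph{dual problem} is to maximize
\[
\B(\phi,p,P_1)=\int\bar\rho_0\,\phi(0,\cdot)-\iint p-\int P_1 .
\]
In \cite{CMS,LS} this problem is relaxed to $BV$ functions and measures in order to have a solution. We will see that this is not necessary. Testing the continuity equation with $\phi$ gives
\begin{equation}\label{gap}
\begin{split}
\A-\B={}&\iint\rho\,\big(L(x,v)+H(x,\nabla\phi)+v\cdot\nabla\phi\big)+\iint\rho\,\big(p+\dr_t\phi-H(x,\nabla\phi)\big)\\
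&+\iint(1-\rho)p+\int\rho_1\big(\Psi+P_1-\phi(1,\cdot)\big)+\int(1-\rho_1)P_1 ,
\end{split}
\end{equation}
and each of the five terms is non-negative. Our main result is the following.

\begin{theo}\label{main}
Under (A1)--(A4), both problems have solutions and $\min\A=\max\B$. There are a solution $(\phi,p,P_1)$ of the dual problem and a constant $C$, depending only on $\Omega$, $H$ and $\|\Psi\|_{W^{1,\infty}}$, such that:
\begin{itemize}
\item $\phi$ is $C$-Lipschitz on $[0,1]\times\overline\Omega$, $\ 0\le p\le C$, and $P_1=\phi(1,\cdot)-\Psi$ is $C$-Lipschitz.
\item Every solution $(\rho,v)$ of the primal problem satisfies \eqref{MFG} with this triple, and $|v|\le C$ a.e.\ on $\{\rho>0\}$.
\item If $H$ is non-degenerate, then $\|\nabla p(t,\cdot)\|_{L^2(\Omega)}\le C$ for a.e.\ $t$.
\end{itemize}
\end{theo}

\subsection{Rescaling and modification of the Hamiltonian}

Adding a constant to $H$ only changes $\phi$ by an affine function of time, so we assume $H\ge1$. Integrating \eqref{structure} along rays, we find $c_*=c_*(q,\Lambda)\ge1$ and $R_1\ge R_0$ such that, for $|\xi|\ge R_1$,
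\begin{equation}\label{growth}
c_*^{-1}|\xi|^q\le H\le c_*|\xi|^q,\qquad|D_\xi H|\le c_*|\xi|^{q-1},\qquad\xi\cdot D_\xi H-H\ge c_*^{-1}|\xi|^q .
\end{equation}
Let $R$ be large and $T=R^{q-1}\ge1$. The substitution $\phi\to R^{-1}\phi(t/T,x)$ turns our problem into the same problem on $[0,T]$, with final cost $\Psi/R$ and Hamiltonian
\[
H_R(x,\xi)=R^{-q}H(x,R\xi).
\]
For $|\xi|\ge R_1/R$, the function $H_R$ satisfies \eqref{structure} and \eqref{growth} with the same constants. From now on we work in these variables, and we write $\Psi$ for $\Psi/R$.

Next we make the Hamiltonian quadratic at infinity. Let $r_*$ be a large radius. Take $\Pi(\xi)=a_*(|\xi|^2-2r_*^2)$, with $a_*\ge1$ independent of $R$ and so large that $\Pi>H_R+1$ for $2r_*\le|\xi|\le3r_*$. Let $\max_*$ be the convolution of $\max:\R^2\to\R$ with a smooth even probability density supported in $(-\frac12,\frac12)^2$. Define
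\[
\tilde H=\max\nolimits_*(H_R,\Pi)\ \text{ for }|\xi|\le3r_*,\qquad\tilde H=\Pi\ \text{ for }|\xi|\ge2r_* .
\]
This function is convex in $\xi$ and equals $H_R$ for $|\xi|\le r_*$. Finally, extend $\tilde H$ to all $x$ through the projection on $\overline\Omega$, mollify it in $(x,\xi)$ at a small scale $\nu$, and add $\nu|\xi|^2$. We call the result $\sH$, and its Lagrangian $\sL$.

We use three kinds of constants.
\begin{itemize}
\item $C_0$ depends only on $q$ and $\Lambda$. In particular it does not depend on $r_*$, provided $r_*$ is large in terms of $q$ and $\Lambda$. The radius $r_*$ is fixed, in terms of $q$ and $\Lambda$, at the end of Section 4.
\item $C$ may depend on $r_*$ and on the data as in Theorem \ref{main}, but not on $R$, $\nu$, or the parameter $\eps$ introduced below.
\item $C'$ may depend on everything except $\eps$.
\end{itemize}
For instance, $\|\Psi\|_{W^{1,\infty}}\le C/R$.

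\begin{lm}\label{normal}
There are $\kappa\in(0,1)$ and $U\ge1$ depending only on $q,\Lambda$, and $K\ge2$ depending only on $q,\Lambda,r_*$, such that the following holds for $R$ large and $\nu$ small (depending on $R$). Write $w=D_\xi\sH$, $A=D^2_{\xi\xi}\sH$ and $\ell=\xi\cdot w-\sH$.
\begin{itemize}
\item[(H1)] $\sH$ is smooth and positive, $A\ge2\nu\Id$, and $|\xi|^2+|w|^2\le K(1+\sH)$. On $\{\sH\ge K\}$, $\sH$ is a quadratic polynomial in $\xi$ which does not depend on $x$.
\item[(H2)] On $\{\sH\ge\kappa/8\}$ we have $K^{-1}\Id\le A\le K\Id$ and $|D_x\sH|+|D^2_{x\xi}\sH|\le K$. On $\{\kappa/8\le\sH\le2\}$ we have $A^{-1}w\cdot w\le1/(8\kappa)$.
\item[(H3)] $\sH(x,0)\le CR^{-q}$, $\quad\sH\ge R^{1-q}|\xi|-CR^{-q}$, \ and \ $\ell\ge\sH/K-CR^{-q}$.
\item[(H4)] $|w|\le U$ on $\{\sH\le2\}$, $\quad\sH\ge3U|\xi|-C_0$, \ and \ $\sH\le C_0(1+|\xi|^q)$ for $|\xi|\le r_*$.
\end{itemize}
If $H$ is non-degenerate, the first two bounds of (H2) hold everywhere, with a constant which depends on $R$ but not on $\nu$.
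\end{lm}

\begin{proof}
For $|\xi|\le2R_1/R$ we have $\sH\le CR^{-q}<\kappa/8$, and $\ell\ge-\sH(x,0)$ by convexity. For $2R_1/R\le|\xi|\le r_*$ the bounds follow from \eqref{structure}, \eqref{growth} and Young's inequality. In particular $A^{-1}w\cdot w\le\Lambda c_*^3H_R$ before mollification, so that $\kappa=1/(32\Lambda c_*^3)$ works.

For $r_*\le|\xi|\le3r_*$, all the derivatives involved are bounded, and the Hessian of $\max_*(H_R,\Pi)$ dominates a convex combination of those of $H_R$ and $\Pi$. The lower bounds on $\sH$ and $\ell$ extend to this region by convexity along rays, on which $\ell$ is non-decreasing. For larger $\xi$, $\sH$ is explicit. The last claim follows in the same way.
\end{proof}

\subsection{The regularized problem}

For $\phi\in H^1((0,T)\times\Omega)$ we write
\[
e=\dr_t\phi,\qquad h=\sH(x,\nabla\phi),\qquad p=h-e,
\]
and we evaluate $w$, $A$ and $\ell$ at $(x,\nabla\phi)$. Thus $\ell=\sL(x,-w)$. In this subsection and in Section 3, $p$ may take negative values. After optimizing in the prices, the dual functional becomes
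\[
\B_0(\phi)=\int\bar\rho_0\,\phi(0)-\iint p_+-\int(\phi(T)-\Psi)_+ .
\]
Let $\B^*$ be its supremum on $H^1$. From $p_+\ge-\bar\rho_0e$ and $(\phi(T)-\Psi)_+\ge\bar\rho_0(\phi(T)-\Psi)$ we get $\B^*\le\int\bar\rho_0\Psi\le C/R$.

Let $\beta_\eps$ be a smooth probability density with compact support in $(1,1+\eps)$. We define $\B_\eps$ by replacing $p_+$ in $\B_0$ with
\[
\F(e,h)=\int(\lambda h-e)_+\,\beta_\eps(\lambda)\,d\lambda+\eps\Big(h+\frac{e^2}2\Big).
\]
This function is smooth and convex for $h>0$. Its derivatives are $\F_e=-\rho+\eps e$ and $\F_h=\mu$, where
\[
\rho=\int\1_{\lambda h>e}\,\beta_\eps\,d\lambda\in[0,1],\qquad\mu=\eps+\int\lambda\,\1_{\lambda h>e}\,\beta_\eps\,d\lambda\in[\rho+\eps,\rho+2\eps].
\]
Note that $p\ge-\eps h$ on $\{\rho>0\}$. In a neighborhood of $\{p\ge0\}$, $\rho=1$ and $\mu$ equals a constant $\mu_0$.

\begin{prop}
The functional $\B_\eps$ has a maximizer $\phi$ which is smooth on $(0,T)\times\overline\Omega$ and satisfies $\phi\le C/R$. There is a function $0\le\rho_T\le1$ with $\rho_T(\phi(T)-\Psi)=(\phi(T)-\Psi)_+$ such that, for all $\varphi\in H^1$,
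\begin{equation}\label{EL}
\iint(\rho-\eps e)\dr_t\varphi-\mu w\cdot\nabla\varphi=\int\rho_T\,\varphi(T)-\int\bar\rho_0\,\varphi(0).
\end{equation}
In particular $\dr_t(\rho-\eps e)=\nabla\cdot(\mu w)$, and $w\cdot\mathbf n=0$ on $\dr\Omega$.
\end{prop}

\begin{proof}
The functional $-\B_\eps$ is convex and continuous. It is coercive, the constants being controlled because $|\Omega|>1$. So a maximizer exists, and \eqref{EL} is its optimality condition.

The Hessian of the integrand with respect to $(\dr_t\phi,\nabla\phi)$ is
\[
h^{-1}\beta_\eps(e/h)\,\big(-1,\tfrac ehw\big)^{\otimes2}+\operatorname{diag}(\eps,\mu A).
\]
By (H1) it lies between two positive constants. Weak solutions of such uniformly elliptic equations in divergence form, with smooth structure and conormal boundary condition, are locally $C^{1,\alpha}$ up to the boundary \cite[Theorem 2]{Li}. They are then smooth by Schauder theory.

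For the upper bound, let $\psi$ minimize $\int\sH(x,\nabla\psi)$ on $H^1(\Omega)$. Comparing $\psi$ with $\min(\psi,k)$ and using (H3), we get $\int_{\{\psi>k\}}|\nabla\psi|\le\frac CR|\{\psi>k\}|$. For $k$ above a median of $\psi$, the Sobolev--Poincar\'e inequality shows that $y(k)=\int(\psi-k)_+$ satisfies $y\le\frac CR(-y')^{1+1/d}$. Hence $\psi$ exceeds its median by at most $C/R$. The same argument applies from below. After adding a constant, $\Psi\le\psi\le C/R$.

Now $\F(e,h)\ge\F(0,h)-e$, and $\F(0,h)$ is a positive multiple of $h$. Comparing $\psi$ with $\max(\phi(t),\psi)$ at each time, we find
\[
\iint\F[\phi]-\iint\F[\min(\phi,\psi)]\ge-\iint_{\{\phi>\psi\}}e=\int(\phi(0)-\psi)_+-\int(\phi(T)-\psi)_+ .
\]
Since $\bar\rho_0\le1$ and $\psi\ge\Psi$, this gives $\B_\eps(\min(\phi,\psi))\ge\B_\eps(\phi)$. So $\min(\phi,\psi)$ is also a maximizer.
\end{proof}

\section{Estimates on the regularized problem}

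In this section $\phi$ is the maximizer above, and $o(1)$ refers to $\eps\to0$ with all other parameters fixed. The letter $I$ denotes a compact subinterval of $(0,T)$, and $\iint_I$ is the integral on $I\times\Omega$. The constants $C$ never depend on $I$. This is why the final estimates hold up to $t=0$ and $t=T$.

\subsection{Energy estimates}

Let $c_R=CR^{-q}$, with $C$ so large that $c_R\ge\sH(x,0)$ and $\ell+c_R\ge h/K$. Set
\[
\underline\phi(t)=\min\Psi-c_R(T-t),\qquad\tilde\phi=\max(\phi,\underline\phi).
\]
Since $TR^{-q}=1/R$, we have
\begin{equation}\label{tilde}
|\tilde\phi|\le C/R,\qquad-\dr_t\tilde\phi+\sH(x,\nabla\tilde\phi)\le p_+ .
\end{equation}

\begin{lm}\label{energy}
\begin{itemize}
\item[(i)] $\eps\iint(h+e^2)\to0$ and $\iint p_+\le C'$. Both $\B_0(\phi)$ and $\iint\rho\ell+\int\rho_T\Psi$ converge to $\B^*$.
\item[(ii)] $\iint_I\mu|\nabla e|^2\le C'$ and $\sup_I\eps\int e^2\to0$.
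\item[(iii)] $\iint\rho h+\sup_I\int\rho h\le C/R+o(1)$.
\item[(iv)] $\iint_{\{\phi<\underline\phi\}}\rho\,(1+h+|e|)\to0$.
\end{itemize}
\end{lm}

\begin{proof}
We have $\B_\eps\le\B_0-\eps\iint(h+e^2/2)$, and $\B_\eps\to\B_0$ pointwise on $H^1$. Hence $\B_0(\phi)\to\B^*$ and $\eps\iint(h+e^2)\to0$. The bound on $p_+$ follows because $\phi\le C/R$. Taking $\varphi=\phi$ in \eqref{EL}, and using $w\cdot\nabla\phi-e=\ell+p$ and $|\rho p-p_+|\le\eps h$, we get
\[
\iint\rho\ell+\int\rho_T\Psi=\B_0(\phi)+o(1).
\]
This proves (i). With (H3), it also gives $\iint\rho h\le C/R+o(1)$.

Differentiate $\dr_t\F_e+\nabla\cdot(\mu w)=0$ in time and multiply by $\zeta^2e$, where $\zeta\in C_c^\infty(0,T)$. Using $\dr_tw=A\nabla e$, $\dr_th=w\cdot\nabla e$ and the convexity of $\F$, we find
\[
\iint\zeta^2\big(\mu A\nabla e\cdot\nabla e+\eps|\dr_te|^2\big)\le-2\iint\zeta\zeta'e\,\dr_t\F_e=-2\iint\zeta\zeta'\mu w\cdot\nabla e .
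\]
As $\iint\mu|w|^2\le C'$, the left-hand side is bounded by $C'$. Moreover,
\[
\sup_I\eps\int e^2\le\frac\eps{|I|}\iint_Ie^2+2\Big(\eps\iint_Ie^2\Big)^{1/2}\Big(\eps\iint_I|\dr_te|^2\Big)^{1/2}\longrightarrow0 .
\]
This proves (ii). The quantity $\int(\F-e\F_e)=\int(\mu h-\eps e^2/2)$ is constant in time, since its derivative is $\int\mu w\cdot\nabla e+e\nabla\cdot(\mu w)=0$. It equals its time average, and $T\ge1$. With (ii), this proves (iii).

Finally take $\varphi=\min(\phi-\underline\phi,0)$ in \eqref{EL}. Then $\rho_T\varphi(T)=0$ and $\varphi(0)\le0$, so that
\[
\iint_{\{\phi<\underline\phi\}}\rho\,(p+\ell+c_R)\le o(1).
\]
Since $\ell+c_R\ge h/K$, $\rho p\ge-\eps h$ and $\min\sH>0$, this gives (iv).
\end{proof}

\subsection{The pressure in the saturated region}

Let $\tau^2=\eps/\mu_0$. For functions $f$ and $\eta$ we write
\[
\langle f,\eta\rangle=\tau^2\dr_tf\,\dr_t\eta+A\nabla f\cdot\nabla\eta,\qquad[f]^2=\langle f,f\rangle .
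\]
Let $D=(\dr_{x_j}\dr_{\xi_i}\sH)_{ij}$, so that $\nabla w=AD^2\phi+D$ and $\nabla h=D^2\phi\,w+D_x\sH$. Then
\[
(w\cdot\nabla)w=A\nabla h+\Gamma,\qquad\text{where }\ \Gamma=Dw-A\,D_x\sH
\]
and $Dw$ is a matrix-vector product. We also set
\[
S^2=|A^{1/2}D^2\phi\,A^{1/2}|^2+\tau^2A\nabla e\cdot\nabla e,\qquad\mathcal R=\tr\big((\nabla w)^2\big)+\tau^2A\nabla e\cdot\nabla e .
\]
On $\{h\ge K\}$ we have $\Gamma=0$ and $\mathcal R=S^2$. On $\{h\ge\kappa/8\}$, (H2) gives
\begin{equation}\label{pointwise}
|\Gamma|\le C,\qquad\mathcal R\ge S^2-C(S+1),\qquad[h]^2\le2\,(A^{-1}w\cdot w)\,S^2+C .
\end{equation}

\begin{lm}
Let $\theta\in C^{1,1}$ be non-decreasing. Let $\eta\ge0$ be Lipschitz, compactly supported in time, and zero on $\{p\le0\}$. Then
\begin{equation}\label{fund}
\iint\langle\theta(h)-e,\eta\rangle+\eta\,\theta''(h)[h]^2+\Gamma\cdot\nabla\big(\eta\,\theta'(h)\big)+\eta\,\theta'(h)\mathcal R\le0 .
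\end{equation}
\end{lm}

\begin{proof}
Near $\{p\ge0\}$ the equation reads $\tau^2\dr_te+\nabla\cdot w=0$. Its time derivative is
\[
\tau^2\dr_{tt}e+\nabla\cdot(A\nabla e)=0,\qquad A\nabla e\cdot\mathbf n=0\ \text{ on }\dr\Omega .
\]
Next, $\nabla\cdot((w\cdot\nabla)w)=\tr((\nabla w)^2)-\tau^2w\cdot\nabla\dr_te$ and $\dr_{tt}h=A\nabla e\cdot\nabla e+w\cdot\nabla\dr_te$. Therefore
\[
\tau^2\dr_{tt}h+\nabla\cdot(A\nabla h+\Gamma)=\mathcal R .
\]
On $\dr\Omega$ the field $w$ is tangent. Differentiating $w\cdot\mathbf n=0$ along $w$, we obtain
\[
(A\nabla h+\Gamma)\cdot\mathbf n=-w\cdot(w\cdot\nabla)\mathbf n\le0
\]
by convexity of $\Omega$. We test the equation for $h$ with $\eta\,\theta'(h)$ and the equation for $e$ with $\eta$, and subtract.
\end{proof}

The first application is the rigorous form of the inequality $p\le h$.

\begin{prop}\label{bernoulli}
On $I\times\Omega$ we have $e\ge-o(1)$ uniformly, and $p\le K+2$ for small $\eps$.
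\end{prop}

\begin{proof}
Let $\theta$ be smooth and convex, with $\theta=0$ on $[0,K]$ and $s-K-1\le\theta(s)\le s$ for $s\ge0$. Set $u=(\theta(h)-e)_+\le p_+$. It suffices to show that $u\to0$ uniformly on $I\times\Omega$.

For this $\theta$, the term with $\Gamma$ in \eqref{fund} vanishes, and the terms with $[h]^2$ and $\mathcal R$ are non-negative. Taking $\eta=\varphi\min(u/\delta,1)$ and letting $\delta\to0$, we get
\begin{equation}\label{sub}
\iint\langle u,\varphi\rangle\le0
\end{equation}
for all Lipschitz $\varphi\ge0$ which are compactly supported in time. This has two consequences. First, taking $\varphi=\varphi(t)$ shows that $t\mapsto\int u(t,\cdot)$ is convex. Second, in the variables $(t/\tau,x)$, $u$ is a subsolution of a Neumann problem whose ellipticity constants do not depend on $\eps$. Moser's local bound \cite{Mo} then gives $\sup u(t,\cdot)\le C'\tau^{-1}\int_{t-\tau}^{t+\tau}\int u$. A non-negative convex function is locally bounded by its integral, so for a slightly larger interval $I'$,
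\begin{equation}\label{sup}
\sup_{I\times\Omega}u\le C'\iint_{I'}u .
\end{equation}
By Lemma \ref{energy}(i), $u$ is locally bounded, uniformly in $\eps$. Taking $\varphi=\zeta(t)^2u$ in \eqref{sub}, we deduce $\iint_I|\nabla u|^2\le C'\tau^2$ for every $I$.

Let $c(t)=|\Omega|^{-1}\1_I(t)\int u(t,\cdot)$. By the Poincar\'e inequality, $\iint_I|u-c|\to0$. The competitor $\phi'=\phi-\int_t^Tc$ has pressure $p-c$, and $(p-c)_+\le p_+-u+|u-c|$ on $I\times\Omega$. Hence
\[
\B^*\ge\B_0(\phi')\ge\B_0(\phi)+(|\Omega|-1)\int_0^Tc\,dt-o(1).
\]
As $\B_0(\phi)\to\B^*$ and $|\Omega|>1$, we get $\iint_Iu\to0$ for every $I$. We conclude with \eqref{sup}.
\end{proof}

For $k\in[1,2]$ we now define
\[
\theta_k(s)=s-\kappa(k-s)_+^2,\qquad g_k=(\theta_k(h)-e)_+ .
\]
If $s\le\kappa/8$, then $\theta_k(s)\le-\kappa/8$. So by Proposition \ref{bernoulli}, on $I\times\Omega$ and for small $\eps$,
\begin{equation}\label{support}
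0\le g_k\le K+2,\qquad\{g_k>0\}\subset\{h>\kappa/8\}\cap\{\rho=1\},\qquad g_k=p_+\ \text{ on }\{h>k\}.
\end{equation}
The quantity on which we will iterate is
\[
b_k(t)=\int\rho\,\1_{h>k}+\big|\{g_k(t,\cdot)>0\}\big| .
\]
Because of the regularization, estimates at a fixed time are replaced by estimates on slabs of width $\tau$. We write
\[
\{f\}_t=\frac1{2\tau}\int_{t-\tau}^{t+\tau}\!\!\int f,\qquad a_k(t)=\frac1{4\tau}\int_{t-2\tau}^{t+2\tau}b_k,\qquad\gamma=\frac1{4(d+1)} .
\]

\begin{prop}\label{slab}
For $t\in I$ and small $\eps$,
\begin{equation}\label{gain}
\big\{g_k\,(1+S+[g_k])\big\}_t\le C\,a_k(t)^{1+\gamma}.
\end{equation}
If $H$ is non-degenerate, then $\{|\nabla p_+|^2\}_t$ is bounded by a constant independent of $\eps$, $\nu$ and $I$.
\end{prop}

\begin{proof}
Write $g=g_k$ and $a=a_k(t)$. Let $\zeta$ equal $1$ on $[t-\tau,t+\tau]$ and vanish outside $[t-2\tau,t+2\tau]$, with $|\zeta'|\le1/\tau$. We use \eqref{fund} with $\theta=\theta_k$ and $\eta=\zeta^2g$. Here $1\le\theta'\le5$ and $\theta''=-2\kappa\1_{h<k}$.

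On $\{g>0\}$, \eqref{pointwise} applies thanks to \eqref{support}. Together with (H2), it gives
\[
\theta''[h]^2\ge-\tfrac12S^2-C,\qquad\theta'\mathcal R\ge\tfrac34S^2-C,\qquad|\Gamma\cdot\nabla(g\theta')|\le C[g]+Cg(S+1).
\]
The first of these bounds is the reason for the choice of $\kappa$. Since $g$ is bounded, Young's inequality yields
\[
\iint\zeta^2\big([g]^2+gS^2\big)\le C\iint(\zeta^2+\tau^2\zeta'^2)\1_{g>0},\qquad\text{hence}\qquad\{[g]^2+gS^2\}_t\le Ca .
\]
In the variables $(t/\tau,x)$, the square of the $H^1$ norm of $g$ on the slab is therefore at most $Ca$. The Sobolev inequality in dimension $d+1$, with exponent $2(d+1)/d$, and H\"older's inequality give $\{g\}_t\le Ca^{1+2\gamma}$. By Cauchy--Schwarz and $g^2\le Cg$,
\[
\{g(S+[g])\}_t\le C\{g\}_t^{1/2}\,\{gS^2+[g]^2\}_t^{1/2}\le Ca^{1+\gamma}.
\]
As $a\le2|\Omega|$, this proves \eqref{gain}.

If $H$ is non-degenerate, \eqref{pointwise} holds everywhere, with constants which depend on $R$ but not on $\nu$. The same computation with $\theta(s)=s$ and $g=p_+$ proves the last claim.
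\end{proof}

\subsection{The bound on the velocity}

\begin{theo}\label{degiorgi}
If $R$ is large enough, depending only on $r_*$ and the data, then $\iint_I\rho\,\1_{h>2}\to0$ for every $I$.
\end{theo}

\begin{proof}
Define
\[
W_k=\sup_I\ \limsup_{\eps\to0}\Big(\int_Ib_k\,dt+\sup_{t\in I}\frac1{2\tau}\int_{t-\tau}^{t+\tau}b_k\Big).
\]
This quantity is non-increasing in $k$. By \eqref{support}, $b_1\le C\int\rho h$, so Lemma \ref{energy}(iii) gives $W_1\le C/R$. We claim that, for $R$ large and $1\le k<k+\delta\le2$,
\begin{equation}\label{recursion}
W_{k+\delta}\le C\delta^{-2}\,W_k^{1+\gamma}.
\end{equation}
With $k_j=2-2^{-j}$ this reads $W_{k_{j+1}}\le C4^jW_{k_j}^{1+\gamma}$. For $R$ large it forces $W_{k_j}\to0$. Hence $W_2=0$, which proves the theorem.

To prove \eqref{recursion}, fix $I$ with $|I|\ge\frac12$ and write $g=g_k$. Integrating \eqref{gain} over the centers of the slabs, we obtain
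\begin{equation}\label{integrated}
\iint_Ig\,(1+S+[g])+\sup_{t\in I}\{g\}_t\le CW_k^{1+\gamma}+o(1).
\end{equation}
Let $G$ be smooth and non-decreasing, equal to $0$ below $k+\delta/3$ and to $1$ above $k+2\delta/3$, with $|G'|\le C\delta^{-1}$ and $|G''|\le C\delta^{-2}$. Set $N(t)=\int\rho\,G(h)$.

\medskip
\noindent\emph{Step 1: $N$ is almost constant.} Let $\hat G(s)=\int_0^sG$, and
\[
m=\int\1_{\lambda h>e}\,G(\lambda h)\,\beta_\eps\,d\lambda,\qquad m'=\int\1_{\lambda h>e}\,\lambda G'(\lambda h)\,\beta_\eps\,d\lambda .
\]
Then $\dr_tm=G(e)\dr_t\rho+m'\dr_th$. Since $\dr_t\rho=\eps\dr_te+\nabla\cdot(\mu w)$ and $\dr_th=w\cdot\nabla e$, we get the exact identity
\begin{equation}\label{noether}
\dr_t\big(m-\eps\hat G(e)\big)-\nabla\cdot\big(\mu G(e)w\big)=E:=\big(m'-\mu G'(e)\big)\,w\cdot\nabla e .
\end{equation}
We have $|m-\rho G(h)|+|m'-\rho G'(h)|+|\mu-\rho|\le C'\eps$. By Lemma \ref{energy}(ii), $\eps\int\hat G(e)\to0$ uniformly on $I$. As $\eps\le\mu$, parts (i) and (ii) of that lemma also give $\eps\iint_I|w||\nabla e|\to0$. So, up to an error which tends to $0$ in $L^1(I\times\Omega)$,
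\[
E=\rho\,\big(G'(h)-G'(e)\big)\,w\cdot\nabla e .
\]

Consider a point where $\rho>0$, and where $G'(h)\ne G'(e)$ or $G(h)\ne G(e)$. There are two cases.
\begin{itemize}
\item If $p\le0$, then $h\le e\le(1+\eps)h$ and $h\le2$. Both differences are at most $C'\eps$, so these points contribute $o(1)$.
\item If $p>0$, then $h>k$ and $e<2$. Hence $h\le K+4$, $p=g$ near the point, and $|\nabla e|\le|\nabla h|+|\nabla g|\le C(1+S+[g])$. Both differences are at most $C\delta^{-2}g$.
\end{itemize}
Therefore \eqref{integrated} gives
\begin{equation}\label{error}
\iint_I|E|+\iint_I\rho\,(1+h)\,|G(h)-G(e)|\le\Sigma+o(1),\qquad\text{where }\ \Sigma=C\delta^{-2}W_k^{1+\gamma}.
\end{equation}
Integrating \eqref{noether} in space, we see that the oscillation of $N$ on $I$ is at most $\Sigma+o(1)$. In particular,
\begin{equation}\label{supN}
\sup_IN\le2\int_IN\,dt+\Sigma+o(1).
\end{equation}

\medskip
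\noindent\emph{Step 2: $N$ is small.} We multiply \eqref{noether} by $\tilde\phi$ and integrate on $I\times\Omega$. By Lemma \ref{energy}(i) and (iv), after integrating by parts we may replace the derivatives of $\tilde\phi$ by those of $\phi$, and drop the terms containing $\eps$. The error is $o(1)$. Using \eqref{tilde} and \eqref{error}, we get
\[
\iint_I\rho\,\big(G(e)\,w\cdot\nabla\phi-G(h)\,e\big)\le\frac CR\Big(\sup_IN+\Sigma\Big)+o(1).
\]
The expression in parentheses on the left equals
\[
G(h)(\ell+p)+\big(G(e)-G(h)\big)\,w\cdot\nabla\phi .
\]
Where $\rho G(h)>0$ we have $h\ge1$ and $p\ge-\eps h$. By (H3), $\ell+p\ge1/(2K)$ there, for $R$ large and $\eps$ small. The second term is controlled by \eqref{error}, since $|w||\nabla\phi|\le K(1+h)$. Thus
\[
\int_IN\,dt\le\frac CR\sup_IN+C\Sigma+o(1).
\]
Neither constant depends on $k$, $\delta$ or $I$. For $R$ large, \eqref{supN} allows us to absorb the first term, and we obtain
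\begin{equation}\label{Nsmall}
\sup_IN+\int_IN\,dt\le C\Sigma+o(1).
\end{equation}

\medskip
\noindent\emph{Step 3: conclusion.} Clearly $\int\rho\,\1_{h>k+\delta}\le N$. Consider a point where $g_{k+\delta}>0$. If $h\ge k+2\delta/3$, then $\rho G(h)=1$. Otherwise $\theta_k(h)-\theta_{k+\delta}(h)\ge\kappa\delta^2/9$, so that $g\ge\kappa\delta^2/9$. Hence
\[
b_{k+\delta}\le2N+C\delta^{-2}\int g .
\]
Now \eqref{recursion} follows from \eqref{integrated} and \eqref{Nsmall}, applied on a slightly larger interval.
\end{proof}

\section{Convergence to the original problem}

From now on $R$ is fixed so that Theorem \ref{degiorgi} applies, and so that the bounds $C/R$ on $|\tilde\phi|$ and $\|\Psi\|_{W^{1,\infty}}$, and $CR^{-q}$ on $\sH(x,0)$, are at most $1$. The objects of Section 3 now carry an index $\eps$. Until the proof of Theorem \ref{main}, $\A$ and $\B$ refer to $\sL$ and $\sH$ on $[0,T]$.

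\subsection{Convergence of the primal and dual variables}

\begin{prop}\label{limit}
There are an admissible pair $(\rho,v)$ with $|v|\le U$, a function $p$ with $0\le p\le2$, and a function $\phi\in L^2_tH^1_x$ with $|\phi|\le1$, such that:
\begin{itemize}
\item $\phi$ is non-decreasing in time, and $-\dr_t\phi+\sH(x,\nabla\phi)\le p$ in the sense of distributions.
\item If we take $\phi$ right-continuous in time and set $\phi(T)=\phi(T^-)$ and $P_1=(\phi(T)-\Psi)_+$, then
\begin{equation}\label{nogap}
\A(\rho,v)\le\int\bar\rho_0\,\phi(0)-\iint p-\int P_1 .
\end{equation}
\item If $H$ is non-degenerate, $\nabla p$ is bounded in $L^\infty_tL^2_x$ independently of $\nu$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{tilde} and Lemma \ref{energy}(i), the functions $\tilde\phi_\eps$ are bounded in $BV\cap L^2_tH^1_x$. Along a subsequence, $\tilde\phi_\eps\to\phi$ a.e., $\rho_\eps\rightharpoonup\rho$, and $-\rho_\eps w_\eps\rightharpoonup j$ in $L^2$. Moreover $(p_\eps)_+\rightharpoonup p$ on every $I\times\Omega$, and $\rho_{T,\eps}$ converges weakly.

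By Theorem \ref{degiorgi} and Cauchy--Schwarz, $\iint_I\rho_\eps|w_\eps|\1_{h_\eps>2}\to0$. So (H4) gives $j=\rho v$ with $|v|\le U$. Passing to the limit in \eqref{EL}, we see that $(\rho,v)$ is admissible, and that its final density is the limit of $\rho_{T,\eps}$. The action is the supremum, over continuous fields $\xi$, of $\iint(-j\cdot\xi-\rho\,\sH(x,\xi))$. It is thus lower semicontinuous, and Lemma \ref{energy}(i) gives $\A(\rho,v)\le\B^*$.

By Proposition \ref{bernoulli}, $\phi$ is non-decreasing in time, and $(p_\eps)_+\le\min(K+2,h_\eps+o(1))$ on $I\times\Omega$. With Theorem \ref{degiorgi}, this gives $p\le2$. The inequality in \eqref{tilde} passes to the limit by convexity. The bound on $\nabla p$ follows from Proposition \ref{slab}.

Finally, since $-\dr_t\phi_\eps\le(p_\eps)_+$, $\bar\rho_0\le1$ and $\underline\phi\le\Psi$, we have for $0<s<t<T$
\[
\B_0(\phi_\eps)\le\int\bar\rho_0\,\tilde\phi_\eps(s)-\int_s^t\!\!\int(p_\eps)_+-\int(\tilde\phi_\eps(t)-\Psi)_+ .
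\]
We let $\eps\to0$ for a.e.\ $s$ and $t$, and then $s\to0$ and $t\to T$. This shows that $\B^*$ is at most the right-hand side of \eqref{nogap}.
\end{proof}

\subsection{A Lipschitz value function}

So far nothing prevents $\phi$ from being irregular in the empty region. We will modify it there. We use the superposition principle \cite[Theorem 8.2.1]{AGS}: if $(\rho,v)$ is admissible with $v$ bounded, there is a probability measure $Q$ on the integral curves of $v$ whose time marginals are the $\rho_t$.

We also need an inequality along curves. For every vector $z$ we have $-\dr_t\phi-z\cdot\nabla\phi\le\sL(x,z)+p$. Average this as in \eqref{average}, mollify in time from the right, and apply the chain rule along a curve $\omega$ of finite action, with $z=(1-\sigma)\dot\omega$. We obtain, for all $0\le s<t\le T$,
\begin{equation}\label{curve}
\phi_\sigma(s,\omega(s))\le\phi_\sigma(t,\omega(t))+\int_s^t\big(\sL(\omega,\dot\omega)+p_\sigma(\cdot,\omega)\big)+o_{\sigma\to0}(1).
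\end{equation}
The error term comes from the continuity of $\sL$, by dominated convergence. Recall that $f_\sigma\to f$ at the Lebesgue points of $f$.

\begin{lm}\label{onesided}
We have $p(1-\rho)=0$, and the function $\Psi+P_1$ is $C_0$-Lipschitz. If $0<\delta\le t<T-\delta$, then
\begin{equation}\label{backward}
\phi(t+\delta,x)\le\phi(t,x)+C_0\delta\qquad\text{for a.e.\ $x$ such that }\rho_{t+\delta}(x)>0 .
\end{equation}
\end{lm}

\begin{proof}
By (H4), $\sL(x,z)\le C_0$ for $|z|\le3U$. Applying \eqref{curve} to a segment gives
\begin{equation}\label{cone}
\phi(s,x)\le\phi(t,y)+C_0(t-s)\qquad\text{if }|x-y|\le3U(t-s),
\end{equation}
whenever $x$ and $y$ are Lebesgue points of $\phi(s,\cdot)$ and $\phi(t,\cdot)$ respectively.

Let $Q$ be a superposition measure for $(\rho,v)$. Its marginals are absolutely continuous. So for fixed $s<t$, \eqref{curve} gives
\begin{equation}\label{calib}
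\phi(s,\gamma(s))\le\phi(t,\gamma(t))+\int_s^t\big(\sL(\gamma,\dot\gamma)+p(\cdot,\gamma)\big)\qquad\text{for $Q$-a.e.\ }\gamma .
\end{equation}
Integrating this for $s=0$ and $t=T$, we get
\[
\int\bar\rho_0\,\phi(0)\le\A(\rho,v)+\iint\rho p+\int\rho_T(\phi(T)-\Psi).
\]
In view of \eqref{nogap}, we must have $p(1-\rho)=0$ and $P_1(1-\rho_T)=0$. Moreover, equality holds in \eqref{calib} for $(0,T)$, and hence for every subinterval. As $\sL\ge-1$, it follows that for fixed $s<t$,
\begin{equation}\label{along}
\phi(t,\gamma(t))\le\phi(s,\gamma(s))+(t-s)\qquad\text{for $Q$-a.e.\ }\gamma .
\end{equation}

Let $x=\gamma(t+\delta)$. Then $|x-\gamma(t-\delta)|\le2U\delta$, and \eqref{along} and \eqref{cone} give, for $Q$-a.e.\ $\gamma$,
\[
\phi(t+\delta,x)\le\phi(t-\delta,\gamma(t-\delta))+2\delta\le\phi(t,x)+C_0\delta .
\]
This is \eqref{backward}.

Now let $x=\gamma(T)$, and let $y$ be a Lebesgue point of $\phi(T)$. For every rational $\delta\in(0,T)$ with $|x-y|\le U\delta$, we get in the same way
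\[
\phi(T,x)\le\phi(T-\delta,\gamma(T-\delta))+\delta\le\phi(T,y)+C_0\delta .
\]
Since $|\phi|\le1$, it follows that $\phi(T,x)\le\phi(T,y)+C_0|x-y|$ for a.e.\ $x\in\{\rho_T>0\}$ and a.e.\ $y$. Set $f=\Psi+P_1=\max(\Psi,\phi(T))$. We have just shown that $f(x)\le f(y)+C_0|x-y|$ when $P_1(x)>0$. When $P_1(x)=0$, the same inequality holds because $f(x)=\Psi(x)$ and $\Psi\le f$. So $f$ has a $C_0$-Lipschitz representative.
\end{proof}

\begin{prop}\label{lipschitz}
There is a $C_0$-Lipschitz function $u$ on $[0,T]\times\overline\Omega$ such that $(u,p,P_1)$ is admissible, $u(T)=\Psi+P_1$, and $\A(\rho,v)\le\B(u,p,P_1)$.
\end{prop}

\begin{proof}
Let $f=\Psi+P_1$. By (H4), we can choose $\Lambda_0$, depending only on $q$ and $\Lambda$, larger than $\sH(x,\nabla f)$ and than the constant in \eqref{backward}. For $t>T$, extend $\phi$ by $f+\Lambda_0(t-T)$ and $p$ by $0$. The extension is non-decreasing in time. It satisfies $\sH(x,\nabla\phi)\le\dr_t\phi+p$ a.e., where $\dr_t\phi$ is the pointwise derivative. For $\delta=2^{-n}$ and $t\in(0,T)$, set
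\[
u_\delta(t,x)=\max_{j\ge0}\ \big(\phi(t+j\delta,x)-\Lambda_0j\delta\big).
\]
This is a finite maximum, because all the terms with $t+j\delta>T$ equal $f-\Lambda_0(T-t)$. The function $u_\delta$ is non-decreasing in time, and
\[
\max\big(\phi,\ f-\Lambda_0(T-t)\big)\le u_\delta\le f,\qquad u_\delta(t+\delta)\le u_\delta(t)+\Lambda_0\delta .
\]

Let $t>\delta$, and let $j$ be the smallest maximizing index at $(t,x)$. If $j\ge1$, then
\[
\phi(t+j\delta,x)-\phi(t+(j-1)\delta,x)>\Lambda_0\delta .
\]
By Lemma \ref{onesided}, for a.e.\ such $(t,x)$ this forces $p(t+j\delta,x)=0$. So $p(t+j\delta,x)\le p(t,x)$ in all cases. The derivatives of $u_\delta$ agree a.e.\ with those of the maximizing term. Hence $\sH(x,\nabla u_\delta)\le\dr_tu_\delta+p$ a.e.\ on $\{t>\delta\}$. This also holds in the sense of distributions, since the singular part of $\dr_tu_\delta$ is non-negative.

As $n\to\infty$, $u_\delta$ increases to a function $u\ge\phi$ with $0\le\dr_tu\le\Lambda_0$ and $u(T)=f$. By convexity, $\sH(x,\nabla u)\le\dr_tu+p\le\Lambda_0+2$. So $|\nabla u|\le C_0$ by (H4). The last claim follows from \eqref{nogap} and $u(0)\ge\phi(0)$.
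\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We fix $r_*$ larger than the Lipschitz constant in Proposition \ref{lipschitz}. We also take it so large that, for $|z|\le U$, the suprema defining the Lagrangians of $\tilde H$ and $H_R$ at $z$ are attained in $\{|\xi|<r_*\}$. This depends only on $q$ and $\Lambda$. The two Lagrangians then agree for $|z|\le U$.

Now let $\nu\to0$, so that $\sH\to\tilde H$ locally uniformly. The bounds in Propositions \ref{limit} and \ref{lipschitz} do not depend on $\nu$. Along a subsequence, $u$ and $P_1$ converge uniformly, while $p$, $\rho$, $\rho v$ and $\rho_T$ converge weakly. The Hamilton--Jacobi inequality passes to the limit by convexity. The inequality $\A\le\B$ does too, by the dual formula for the action used in Proposition \ref{limit}.

The limits satisfy $|\nabla u|\le r_*$ and $|v|\le U$. So they are admissible for the Hamiltonian $H_R$, and $\A(\rho,v)\le\B(u,p,P_1)$ holds for that Hamiltonian. Undoing the rescaling, we obtain admissible competitors for the two original problems with $\A\le\B$, and with the announced bounds. By \eqref{gap}, both are optimal and the two values agree.

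For any other solution of the primal problem, the five terms in \eqref{gap} vanish, which is \eqref{MFG}. In particular $-v$ is a subgradient of $H(x,\cdot)$ at the bounded vector $\nabla\phi$, so it is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nash}]
Inequality \eqref{curve} holds, with the same proof, for the original Lagrangian and the Lipschitz function $\phi$ of Theorem \ref{main}. Since $p$ is bounded, Fatou's lemma shows that the cost of any curve $\omega$ is at least $\phi(0,\omega(0))$.

Let $Q$ be a superposition measure for $(\rho,v)$. Its curves are uniformly Lipschitz. As $\hat p=p$ a.e., their mean cost is
\[
\A(\rho,v)+\iint\rho p+\int\rho_1P_1=\int\bar\rho_0\,\phi(0,\cdot).
\]
So the cost of $Q$-a.e.\ curve $\gamma$ equals $\phi(0,\gamma(0))$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AF} L. Ambrosio and A. Figalli. Geodesics in the space of measure-preserving maps and plans. \emph{Arch. Ration. Mech. Anal.} 194 (2009), 421--462.
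\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Birkh\"auser, 2nd edition, 2008.
\bibitem{CMS} P. Cardaliaguet, A. R. M\'esz\'aros and F. Santambrogio. First order mean field games with density constraints: pressure equals price. \emph{SIAM J. Control Optim.} 54 (2016), 2672--2709.
\bibitem{DG} E. De Giorgi. Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari. \emph{Mem. Accad. Sci. Torino} 3 (1957), 25--43.
\bibitem{GW} D. Gilbarg and H. F. Weinberger. Asymptotic properties of steady plane solutions of the Navier--Stokes equations with bounded Dirichlet integral. \emph{Ann. Scuola Norm. Sup. Pisa} 5 (1978), 381--404.
\bibitem{GM} P. J. Graber and A. R. M\'esz\'aros. Sobolev regularity for first order mean field games. arXiv:1708.06190.
\bibitem{HMC} M. Huang, R. P. Malham\'e and P. E. Caines. Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle. \emph{Commun. Inf. Syst.} 6 (2006), 221--251.
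\bibitem{LL} J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Jpn. J. Math.} 2 (2007), 229--260.
\bibitem{LS} H. Lavenant and F. Santambrogio. New estimates on the regularity of the pressure in density-constrained Mean Field Games. arXiv:1811.09147.
\bibitem{Li} G. M. Lieberman. Boundary regularity for solutions of degenerate elliptic equations. \emph{Nonlinear Anal.} 12 (1988), 1203--1219.
\bibitem{Lions} P.-L. Lions. Lectures on Mean Field Games at the Coll\`ege de France.
\bibitem{Mo} J. Moser. A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations. \emph{Comm. Pure Appl. Math.} 13 (1960), 457--468.
\bibitem{Mu1} S. Mu\~noz. Classical and weak solutions to local first-order mean field games through elliptic regularity. arXiv:2006.07367.
\bibitem{Mu2} S. Mu\~noz. Optimal regularity at the free boundary in one-dimensional first-order mean field games. arXiv:2605.06871.
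\bibitem{Po} A. Porretta. Regularizing effects of the entropy functional in optimal transport and planning problems. \emph{J. Funct. Anal.} 284 (2023).
\bibitem{PS} A. Prosinski and F. Santambrogio. Global-in-time regularity via duality for congestion-penalized Mean Field Games. \emph{Stochastics} 89 (2017), 923--942.
\end{thebibliography}

\end{document}
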